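\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\gep}{\varepsilon}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\title{Phase coexistence for a growing interface on an attractive wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
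We study the nonequilibrium wetting model of Hinrichsen, Livi, Mukamel and Politi. A one dimensional restricted solid-on-solid interface receives particles at rate $q$, or at rate $q_0$ where it touches a wall. It loses particles at rate $1$ at the edges of its terraces and at rate $p$ in their interior. These authors predicted that for $p<1$ the pinned phase and the moving phase are both stable on an open set of parameters.

We prove this prediction for every $p\in[0,1)$, and we identify the values of $q$ for which it holds. The interface without a wall has positive velocity exactly when $q>q_c(p)$, and $1-q_c(p)$ is of order $1-p$. A pinned phase exists for some $q_0>0$ exactly when $q<1$, and the condition $q_0\le((1-q)/8)^3$ is sufficient. In the resulting coexistence region, the time needed to detach from a ring of length $L$ is exponential in $L$, droplets disappear in a time proportional to their length, and an interface started at height $C\log L$ never touches the wall, with high probability.
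\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about a one dimensional interface which grows on top of a hard wall. Its heights are nonnegative integers, and neighboring heights differ by at most one. Within these constraints two mechanisms act on it:
\begin{itemize}
\item[(A)] Deposition adds a particle at rate $q$ on an occupied column and at rate $q_0$ on the bare wall. The wall is attractive when $q_0<q$.
\item[(B)] Evaporation removes a particle at rate $1$ from the edge of a terrace and at rate $p$ from the interior of a terrace.
\end{itemize}
The model is due to Hinrichsen, Livi, Mukamel and Politi \cite{HLMP97,HLMP00}, and the case $p=0$, $q_0=q$ goes back to \cite{AEHM}. It is one of the basic lattice models of nonequilibrium wetting (see \cite{Barato} for a review).

\medskip

One can ask whether an interface far from the wall moves upwards, and whether an interface started on the wall remains attached to it. When $p=1$ the rates satisfy detailed balance, and both answers change at $q=1$. For $p<1$ a different picture was predicted in \cite{HLMP00,HLMP03}, on the basis of simulations and of a droplet heuristic. The free interface should start to grow at some $q_c(p)<1$, while a sufficiently attractive wall should hold it up to $q=1$. Between these two values both phases should be stable, the detachment time being exponential in the size of the system.

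The same picture was then found, numerically and in mean field approximation, for the KPZ equation with an attractive wall \cite{GM,SGM}. It is regarded as a one dimensional instance of \emph{generic bistability} \cite{MSG}, a phenomenon first discovered in Toom's two dimensional automaton \cite{Toom,BG}.

\medskip

The mathematical works on interface dynamics near a wall which are closest to ours concern reversible models \cite{DFF,CMT,LT}. Exponentially long lifetimes occur in \cite{LT}, where they come from a free energy barrier for an explicit Gibbs measure. No such measure is available here. Toom's stability theorem does not apply directly either, since the dynamics remains random when $q_0=0$ (see \cite{SST} about this difficulty). To our knowledge, coexistence has not been proved for any choice of the parameters.

\medskip

We prove that for every $p<1$ the interval $(q_c(p),1)$ is nonempty, and that it is exactly the set of values of $q$ for which coexistence occurs for some $q_0>0$. We also establish the predicted exponential lifetime and the elimination of droplets in linear time.

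\medskip

The proof has two main parts. To find the sign of the velocity without knowing the stationary state, we integrate the backward equation against a product measure which is not invariant, and we control the outcome by monotonicity. This step borrows the idea of a mobile cluster from kinetically constrained lattice gases \cite{BT}. To prove pinning, we compare the interface with a gas of islands which shrink independently and sometimes merge. A single island is controlled by an exponential functional related to G\"artner's transform \cite{Gartner}. The correlation functions of the gas are then bounded by products, in the spirit of the Kirkwood--Salsburg equations \cite{Ruelle} and of correlation bounds for coagulating particles \cite{YRH}.

\section{Model and results}

\subsection{The setup}

\subsubsection{The dynamics}
Let $\Lambda$ be either $\bbZ$ or the ring $\bbZ_L=\bbZ/L\bbZ$ with $L\ge5$. Unless stated otherwise, $\Lambda=\bbZ$. We set
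\[
\Omega:=\{\zeta\in\bbZ^\Lambda:\ |\zeta_{x+1}-\zeta_x|\le1\text{ for all }x\},\qquad \Omega^+:=\{\zeta\in\Omega:\ \zeta\ge0\}.
\]
Fix $p\in[0,1]$ and $q,q_0\in(0,1]$. Every site carries three independent Poisson processes: \emph{deposition marks} of rate $q$, \emph{wall marks} of rate $q_0$ and \emph{evaporation marks} of rate $1$. Each evaporation mark is independently \emph{strong} with probability $p$ and \emph{weak} otherwise. A mark at $x$ acts on $h\in\Omega^+$ as follows.
\begin{itemize}
\item A deposition mark raises $h_x$ by one if $h_x\ge1$ and $h_x\le h_{x-1}\wedge h_{x+1}$.
\item A wall mark raises $h_x$ by one if $h_x=0$.
\item An evaporation mark lowers $h_x$ by one if $h_x\ge1$, $h_x\ge h_{x-1}\vee h_{x+1}$, and either the mark is strong or $h_x>h_{x-1}\wedge h_{x+1}$.
\end{itemize}
We write $h^\zeta(t)$ for the process started from $\zeta$, and $h(t)$ when $\zeta\equiv0$.

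The \emph{free process} $\xi^\zeta(t)$ on $\Omega$ is obtained by ignoring the wall marks and dropping the conditions $h_x\ge1$. We write $\xi(t)$ when $\zeta\equiv0$. The increments $\eta_x=\xi_x-\xi_{x-1}$ are denoted by the letters $\mi,0,\pl$, and the word $\eta_x\eta_{x+1}$ is the \emph{pattern} at $x$. The free transitions and their rates are
\begin{equation}\label{moves}
0\pl\xrightleftharpoons[1]{\ q\ }\pl0,\qquad
\mi0\xrightleftharpoons[1]{\ q\ }0\mi,\qquad
\mi\pl\xrightleftharpoons[p]{\ q\ }00\xrightleftharpoons[1]{\ q\ }\pl\mi .
\end{equation}

\subsubsection{Three elementary properties}
The following facts are used throughout.

\smallskip
\noindent(P1) \emph{Monotonicity.} Every mark acts as an order preserving map. Hence all our processes are increasing in their initial condition. They become lower if deposition or wall marks are erased, if evaporation marks are added, or if weak marks are made strong. In particular the law of $h(t)$ increases stochastically with $t$.

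\smallskip
\noindent(P2) \emph{Locality.} Start from an interval $I$ at time $t$ and go back in time, moving an endpoint outwards by one whenever it meets a mark. Let $J$ be the interval obtained at time $0$. Each endpoint has moved by a Poisson variable of mean at most $3t$. The heights on $I$ at time $t$ depend only on the marks in $J$ and on the initial heights in $J$. The free process also commutes with the addition of constants, so that
\begin{equation}\label{contract}
\xi^\zeta_x(t)-\xi^{\zeta'}_x(t)\ge\min_{y\in J}(\zeta_y-\zeta'_y)\qquad\text{for }x\in I .
\end{equation}

\smallskip
\noindent(P3) \emph{Seeds.} Cut $(0,1]$ into $H$ equal parts. Let $I$ be a finite set of sites, and let $I'$ be the set of sites at distance more than $H$ from $\Lambda\setminus I$. Suppose that $I$ receives no evaporation mark during $(0,1]$, and that each of its sites receives a deposition mark and a wall mark in each part. Then $h^\zeta(1)\ge H$ on $I'$. Suppose instead that $I$ receives only evaporation marks, and that each of its sites receives a strong one in each part. If $\zeta\le H$, then $h^\zeta(1)=0$ on $I'$. Both statements follow by induction on the parts.

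\subsection{The phase diagram}

Our first result locates the moving phase.

\begin{theorem}\label{th:velocity}
The velocity $v(p,q):=\lim_{t\to\infty}t^{-1}\bbE[\xi_0(t)]$ exists. For every $p\in[0,1]$ there is $q_c(p)$ such that $v(p,q)>0$ if and only if $q>q_c(p)$, and
\begin{equation}\label{qcbounds}
\sqrt p\le q_c(p)\le1-\frac{1-p}{110}.
\end{equation}
\end{theorem}

We say that the interface is \emph{pinned} if $\lim_{t\to\infty}\bbP(h_0(t)=0)>0$. When $q<1$ we set
\[
b:=\frac{8}{1-q}.
\]

\begin{theorem}\label{th:pinning}
Let $p\in[0,1)$.
\begin{itemize}
\item[(1)] If $q<1$ and $q_0\le b^{-3}$, then for all $t\ge0$ and $k\ge1$
\begin{equation}\label{tail}
\bbP\big(h_x(t)>0\text{ for all }x\in\lint1,k\rint\big)\le q_0\,b^{3-k}.
\end{equation}
The interface is pinned, and $h(t)$ converges in law to an invariant measure $\nu$.
\item[(2)] If $q=1$, then for every $q_0>0$ the height $h_0(t)$ tends to infinity in probability.
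\end{itemize}
\end{theorem}

By monotonicity, the second statement remains true for rates $q$ or $q_0$ larger than one. It fails for $p=1$, where the interface is bound at $q=1$ if $q_0<2/3$ \cite{HLMP00}. Together the two theorems give our main result.

\begin{corollary}\label{cor}
Let $p\in[0,1)$. There exists $q_0>0$ for which the interface is pinned while $v(p,q)>0$ if and only if $q$ belongs to the nonempty interval $(q_c(p),1)$.
\end{corollary}

\subsection{The dynamics in the coexistence region}

On the ring, define the first detachment time and the last contact time by
\[
\tau:=\inf\{t:\ \min_xh_x(t)\ge1\},\qquad \tau':=\sup\{t:\ \min_xh_x(t)=0\}.
\]
The next theorem is coexistence in the sense of \cite{HLMP00,HLMP03}.

\begin{theorem}\label{th:ring}
Let $p<1$, $q\in(q_c(p),1)$, $q_0\le b^{-3}$ and $u\in(0,v(p,q))$. There are $c,C>0$ such that the following holds on $\bbZ_L$ for $L$ large.
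\begin{itemize}
\item[(1)] We have $\bbP(\tau\le t)\le tLb^{-L}$ for all $t\ge0$, and
\[
\lim_{L\to\infty}\bbP\big(e^{cL}\le\tau\le\tau'\le e^{CL}\big)=1.
\]
\item[(2)] If $\zeta\ge H$ at every site, then
\[
\bbP\big(h^\zeta_x(t)>ut\text{ for all }x\in\bbZ_L\text{ and }t\ge0\big)\ge1-CLe^{-cH}.
\]
\end{itemize}
\end{theorem}

Our last result describes the return to the pinned phase on $\bbZ$. All processes are built from the same marks.

\begin{theorem}\label{th:droplet}
Let $q<1$ and $q_0\le b^{-3}$.
\begin{itemize}
\item[(1)] If $\zeta\in\Omega^+$ vanishes outside an interval of $\ell$ sites, then
\[
\bbP\big(h^\zeta(t)\ne h(t)\big)\le b^{\ell}e^{-3t/b^2}.
\]
\item[(2)] If $p>0$ and $\zeta\in\Omega^+$ is bounded, then $\bbP(h^\zeta_x(t)\ne h_x(t))\to0$ as $t\to\infty$ for every $x$.
\end{itemize}
\end{theorem}

\begin{rem}
By the second statement, when $p>0$ the infinite wall recaptures a flat interface from any finite height, even if $v(p,q)>0$. The moving phase is seen when the initial height grows with the system, and Theorem \ref{th:ring} shows that a height $C\log L$ is enough.
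\end{rem}

\begin{rem}
Our constants are far from optimal: simulations give $q_c(0.2)\approx0.687$ \cite{HLMP00}. We do not treat $p>1$, where (P1) fails and no coexistence is expected. Nor do we address the order of the transition at the upper boundary of the coexistence region, which has been debated (see \cite{HLMP00,Ginelli,Barato}).
\end{rem}

\subsubsection*{The heuristic}
The explanation proposed in \cite{HLMP00} is the following. A large droplet grows until its sides have slope close to $\pm1$. Such a side is a staircase with a few isolated landings. By \eqref{moves}, a landing moves towards the top at rate $q$ and towards the wall at rate $1$. For $q<1$ the droplet therefore loses mass, whatever the value of $p$. A flat interface has many plateaus, and so it benefits from the reduced rate $p$. Lemma \ref{lem:lyap} and Proposition \ref{prop:drift} are rigorous forms of these two observations.

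\subsection{Organization of the paper}

In Section \ref{sec:free} we study the free process and prove Theorem \ref{th:velocity}. In Section \ref{sec:pinned} we analyze the gas of islands and prove Theorem \ref{th:pinning}(1). Section \ref{sec:life} combines these estimates to obtain Theorems \ref{th:ring} and \ref{th:droplet}. Section \ref{sec:qone} treats the case $q=1$. The concentration estimates for the free process are proved in Appendix \ref{app}.

\subsection*{About notation}
We write $\lint m,n\rint=[m,n]\cap\bbZ$. The constants $c,C$ may depend on the rates and may change from line to line. They never depend on time or on the size of the system.

\section{The velocity of the free interface}\label{sec:free}

\subsection{Stating the estimates}

We need two propositions. The first relies only on (P1) and (P2), and is proved in the appendix.

\begin{proposition}\label{prop:conc}
For every $\zeta\in\Omega$ and $T\ge2$ we have $\Var(\xi^\zeta_0(T))\le CT(\log T)^2$. The limit $v(p,q)$ exists and is lower semicontinuous in $q$. For $u<v(p,q)$ there are $c,C>0$ such that, on $\bbZ_L$ with $L$ large and for all $r\ge0$,
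\begin{equation}\label{deviation}
\bbP\big(\xi_0(t)\le ut-r\text{ for some }t\ge0\big)\le Ce^{-cr}.
\end{equation}
\end{proposition}

The second gives the sign of the velocity. We allow a nonzero slope in view of Section \ref{sec:qone}.

\begin{proposition}\label{prop:drift}
Let $w=(w_-,w_0,w_+)$ be a probability vector with positive entries such that
\begin{equation}\label{defz}
\sigma:=w_+-w_-\ge0\quad\text{and}\quad w_+w_-=zw_0^2,\quad\text{where }z:=\frac{p+q}{1+q}.
\end{equation}
Let $\zeta_x=\lfloor\sigma x\rfloor$ and $t\ge1$. If $q^2\le p$, then $\bbE[\xi^\zeta_0(t)]\le C\sqrt t$. If $q^2\ge p$, then
\begin{equation}\label{lowerdrift}
\bbE[\xi^\zeta_0(t)]\ge\Big(\tfrac16w_0^2w_-(q^2-p)-(1-q)(w_++w_-)\Big)t-C\sqrt t .
\end{equation}
The constant $C$ is universal.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:velocity} from Propositions \ref{prop:conc} and \ref{prop:drift}]
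The velocity is nondecreasing and lower semicontinuous in $q$. Hence $\{q\in(0,1]:v(p,q)>0\}$ is of the form $(q_c(p),1]$. We apply Proposition \ref{prop:drift} with $w_+=w_-$. Its first part gives $q_c(p)\ge\sqrt p$.

If $1-p>110(1-q)$, then $q^2-p\ge1-p-2(1-q)>108(1-q)$. Moreover $w_0\ge1/3$, because $z\le1$. Thus \eqref{lowerdrift} gives
\[
v(p,q)\ge w_+\Big(\frac{q^2-p}{54}-2(1-q)\Big)>0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:drift}}

\subsubsection*{An exact formula for the drift}
We first take the increments and the marks to be $L$-periodic, with no condition on the sum of the increments over a period. The increments then form a finite Markov chain on $\{\mi,0,\pl\}^{\bbZ_L}$. For initial increments $\eta$ we set
\[
\varphi_t(\eta):=\sum_{x=1}^L\bbE[\xi_x(t)-\xi_x(0)].
\]
This function is invariant under cyclic shifts. If $\eta'$ is obtained from $\eta$ by one deposition, then (P1) gives
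\begin{equation}\label{omega}
1+\varphi_t(\eta')-\varphi_t(\eta)\ge0 .
\end{equation}
Let $\pi$ be the product measure with marginal $w$. For a word $\alpha=\alpha_1\cdots\alpha_k$ with $k\le4$, define
\[
U(\alpha):=\pi\big(\varphi_t\mid\eta_1\cdots\eta_k=\alpha\big)+\sum_{j=1}^k(k-j)\alpha_j .
\]
A deposition inside the word raises the last sum by one. By \eqref{omega}, $U$ does not decrease under depositions. In particular the three quantities
\[
A:=U(\pl\mi)-U(\mi\pl),\qquad B_+:=U(\pl0)-U(0\pl),\qquad B_-:=U(0\mi)-U(\mi0)
\]
are nonnegative.

By the backward equation, $\partial_t\varphi_t(\eta)$ is the sum over the moves $\eta\to\eta'$ of their rate times $\pm1+\varphi_t(\eta')-\varphi_t(\eta)$, with the sign $+$ for a deposition. We integrate with respect to $\pi$ and pair each deposition in \eqref{moves} with its reverse. This gives
\begin{multline*}
\frac1L\frac{d}{dt}\pi(\varphi_t)=-(1-q)w_0(w_+B_++w_-B_-)\\
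+(qw_+w_--pw_0^2)\big(U(00)-U(\mi\pl)\big)+(qw_0^2-w_+w_-)\big(U(\pl\mi)-U(00)\big).
\end{multline*}
Our choice of $z$ makes the last two coefficients equal, since $qz-p=q-z=(q^2-p)/(1+q)$. Therefore
\begin{equation}\label{drift}
\frac1L\frac{d}{dt}\pi(\varphi_t)=\frac{q^2-p}{1+q}\,w_0^2A-(1-q)w_0(w_+B_++w_-B_-).
\end{equation}
This is nonpositive when $q^2\le p$. In the other case we need bounds on $A$ and $B_\pm$ which are uniform in $t$ and $L$.

\subsubsection*{Moving a word past a random letter}
For a word $\alpha$ of length $k\le3$ we have
\begin{equation}\label{transport}
\sum_{i\in\{-,0,+\}}w_i\big(U(i\alpha)-U(\alpha i)\big)=k\sigma-\sum_{j=1}^k\alpha_j .
\end{equation}
Indeed, the terms containing $\varphi_t$ cancel by shift invariance, and the remaining terms of $U(i\alpha)$ and $U(\alpha i)$ differ by $ki-\sum_j\alpha_j$. The choices $\alpha=\mi$ and $\alpha=\pl$ give
\[
w_+A+w_0B_-=1+\sigma,\qquad w_-A+w_0B_+=1-\sigma .
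\]
As $A\ge0$, we deduce that
\begin{equation}\label{upperB}
w_0(w_+B_++w_-B_-)\le w_+(1-\sigma)+w_-(1+\sigma)\le w_++w_- .
\end{equation}

To bound $A$ from below we take $\alpha=00\mi$, for which the right side of \eqref{transport} is at least $1$. For $j\in\{1,2,3\}$, let $A_j(i,i')\ge0$ be the increase of $U$ when $\mi\pl$ is replaced by $\pl\mi$ at positions $j,j+1$ of a four letter word whose other letters are $i,i'$, in this order. By shift invariance,
\begin{equation}\label{average}
\sum_{i,i'}w_iw_{i'}A_j(i,i')=A .
\end{equation}
We bound the three terms of \eqref{transport} using the monotonicity of $U$:
\begin{align*}
U(\mi00\mi)-U(00\mi\mi)&\le0,\\
U(000\mi)-U(00\mi0)&\le U(0\pl\mi\mi)-U(0\mi\mi\pl)=A_3(0,\mi)+A_2(0,\mi),\\
U(\pl00\mi)-U(00\mi\pl)&\le U(\pl\pl\mi\mi)-U(\mi\pl\mi\pl)=A_1(\mi,\pl)+A_3(\pl,\mi)+A_2(\pl,\mi).
\end{align*}
The two equalities follow the sequences
\[
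0\mi\mi\pl\to0\mi\pl\mi\to0\pl\mi\mi\qquad\text{and}\qquad\mi\pl\mi\pl\to\pl\mi\mi\pl\to\pl\mi\pl\mi\to\pl\pl\mi\mi .
\]
We insert these bounds in \eqref{transport}, multiply by $w_-$ and use \eqref{average} for each $j$. The result is
\begin{equation}\label{lowerA}
w_-\le3A .
\end{equation}

\subsubsection*{Conclusion}
When $q^2\ge p$, the bounds \eqref{upperB} and \eqref{lowerA} show that \eqref{drift} is at least the coefficient of $t$ in \eqref{lowerdrift}. We integrate in time, starting from $\varphi_0=0$, and let $L\to\infty$. By (P2), $\pi(\varphi_t)/L$ converges to $\bbE[\xi^R_0(t)]$, where $R$ is a two-sided random walk with steps of law $w$ and $R_0=0$, independent of the marks. Finally, \eqref{contract} and Doob's inequality give
\[
\big|\bbE[\xi^R_0(t)]-\bbE[\xi^\zeta_0(t)]\big|\le\bbE\Big[\max_{x\in J}|R_x-\zeta_x|\Big]\le C\sqrt t .
\]
Both parts of the proposition follow.\qed

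\section{The pinned phase}\label{sec:pinned}

In this section and the next we assume that $q<1$ and $q_0\le b^{-3}$, and we set $a:=b+4$. Note that $b>8$ and $q=1-8/b$.

\subsection{Reduction to a gas of islands}

Let $g(t)$ be the process with a wall in which all evaporation marks are treated as weak. It is the model with $p=0$, and it dominates every $h^\zeta(t)$ with $\zeta\le g(0)$. An \emph{island} is an element $\gamma\in\Omega^+$ whose support is a nonempty finite interval, or a proper arc in the case of the ring. We write $|\gamma|$ for the number of sites in its support. The islands of a configuration are its excursions away from zero.

A weak mark can create a zero only next to another zero, so \emph{the islands of $g$ never split}. Between wall marks they evolve independently, each according to the same chain. We denote the generator of this chain by $\cA$, its jump rates by $\rho(\gamma,\gamma')$, and the total jump rate from $\gamma$ by $\rho(\gamma)$. The support can only shrink, and the chain is absorbed at the empty island $\emptyset$.

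A wall mark at a zero $x$ joins the island $\gamma'$ ending at $x-1$, the site $x$ at height one, and the island $\gamma''$ starting at $x+1$. Either of $\gamma',\gamma''$ may be empty. We denote the result by $\gamma'*\gamma''$.

Let $\cS$ be the set of nonempty islands of $\bbZ$ modulo translations. On the ring let $\tau_g$ be the first time at which $g$ has no zero, and on $\bbZ$ set $\tau_g=\infty$.

\begin{proposition}\label{prop:gas}
There is $f:\cS\to[0,\infty)$ with $\sum_{\gamma\in\cS}f(\gamma)b^{|\gamma|}\le b^3q_0$ such that the following holds on $\bbZ$ and on every ring. If $g(0)\equiv0$, then for all $t$ and $\gamma$
\[
\bbP\big(t<\tau_g\text{ and }\gamma\text{ is an island of }g(t)\big)\le f(\gamma).
\]
\end{proposition}

We also need to follow one given island. For an island of $\bbZ$ we set
\[
M(\gamma):=\sum_{x:\ \gamma_x>0}a^{\gamma_x}b^{-x},\qquad M(\emptyset):=0 .
\]

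\begin{proposition}\label{prop:old}
Let $g(0)$ consist of a single island $\gamma^0$. Let $O_t$ be the island of $g(t)$ which descends from it, with $O_t=\emptyset$ once it has disappeared. Then $\bbE[M(O_t)]\le e^{-3t/b^2}M(\gamma^0)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:pinning}(1) from Proposition \ref{prop:gas}]
The sites without a wall mark in $[0,t]$ remain at zero, so all excursions of $g(t)$ are finite. An element of $\cS$ of length $k+j$ has $j+1\le b^j$ translates which cover $\lint1,k\rint$. The probability in \eqref{tail} is thus at most $b^{-k}\sum_{\cS}f(\gamma)b^{|\gamma|}\le q_0b^{3-k}$.

For $k=1$ this is less than $1/8$, so the interface is pinned. Since the heights are $1$-Lipschitz, \eqref{tail} also shows that the laws of $h(t)$ are tight. They converge by (P1), and the limit is invariant by (P2).
\end{proof}

\subsection{A Lyapunov function for one island}

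Let $r(\gamma)$ be the rightmost site of $\gamma$. We define a translation invariant weight by $W(\gamma):=b^{r(\gamma)}M(\gamma)$ and $W(\emptyset):=1$.

\begin{lemma}\label{lem:lyap}
We have $\cA M\le-8b^{-2}M$. Moreover, for all islands, empty or not,
\begin{equation}\label{submult}
W(\gamma)\ge b^{|\gamma|}\qquad\text{and}\qquad W(\gamma'*\gamma'')\le2b\,W(\gamma')W(\gamma'').
\end{equation}
\end{lemma}

\begin{proof}
Write $F_x=a^{\gamma_x}b^{-x}$, and $F(E)=\sum_{x\in E}F_x$ for a set $E$ of sites. Let
\[
B:=\{x:\ \gamma_x>0,\ \gamma_{x+1}\le\gamma_x\},\qquad B':=\{x\in B:\ \gamma_{x-1}<\gamma_x\}.
\]
A deposition at $x$ requires $x-1\in B$, and it increases $M$ by at most $aF_x\le(a/b)F_{x-1}$. Every $x\in B'$ evaporates at rate one, and this decreases $M$ by at least $(1-1/a)F_x$.

If $x\in B\setminus B'$, then $x-1\in B$ and $F_x\le F_{x-1}/b$. Hence $F(B')\ge(1-1/b)F(B)$. If $x$ is in the support but not in $B$, then $F_x=(b/a)F_{x+1}$. Hence $F(B)\ge(1-b/a)M(\gamma)$. Altogether,
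\[
\cA M\le-\Big(1-\frac2b-\frac{qa}{b}\Big)F(B)=-\frac{2(b+16)}{b^2}F(B)\le-\frac{8(b+16)}{b^2(b+4)}M\le-\frac8{b^2}M .
\]

For $\gamma\ne\emptyset$, the leftmost site alone contributes $ab^{|\gamma|-1}$ to $W(\gamma)$. This gives the first bound in \eqref{submult}, and also $W(\gamma)\ge a$. Next we have
\[
W(\gamma'*\gamma'')\le b^{|\gamma''|}\big(bW(\gamma')\mathbf 1_{\{\gamma'\ne\emptyset\}}+a\big)+W(\gamma'').
\]
The bracket is at most $aW(\gamma')$, whether or not $\gamma'$ is empty. We conclude using $a+1\le2b$.
\end{proof}

\subsection{A stationary coagulation equation}

For $f:\cS\to[0,\infty)$ we use the convention $f(\emptyset)=1$ and set
\[
\|f\|:=\sum_{\gamma\in\cS}f(\gamma)W(\gamma),\qquad Qf(\gamma):=\sum_{\gamma'*\gamma''=\gamma}f(\gamma')f(\gamma'').
\]

\begin{lemma}\label{lem:fixed}
There exists $f\ge0$ with $\|f\|\le b^3q_0\le1$ such that for every nonempty island $\gamma$
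\begin{equation}\label{stationary}
\rho(\gamma)f(\gamma)=\sum_{\gamma'\neq\emptyset}f(\gamma')\rho(\gamma',\gamma)+q_0Qf(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(\gamma',\gamma)$ be the expected time spent at $\gamma\ne\emptyset$ by the one-island chain started from $\gamma'$. The rightmost site does not increase along this chain, so Lemma \ref{lem:lyap} gives
\[
\sum_{\gamma\neq\emptyset}G(\gamma',\gamma)W(\gamma)\le\frac{b^2}{8}W(\gamma').
\]
Set $f_0=0$ on $\cS$, and $f_{n+1}(\gamma)=q_0\sum_{\gamma'\neq\emptyset}Qf_n(\gamma')G(\gamma',\gamma)$. These functions are translation invariant and increase with $n$. By \eqref{submult},
\[
\|f_{n+1}\|\le\frac{b^2q_0}{8}\|Qf_n\|\le\frac{b^3q_0}{4}\big(1+\|f_n\|\big)^2,
\]
and thus $\|f_n\|\le b^3q_0$ by induction. The limit satisfies $f=q_0(Qf)G$. Counting the visits to $\gamma$ in two ways gives
\[
\rho(\gamma)G(\gamma'',\gamma)=\mathbf 1_{\{\gamma''=\gamma\}}+\sum_{\gamma'}G(\gamma'',\gamma')\rho(\gamma',\gamma),
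\]
and \eqref{stationary} follows.
\end{proof}

\subsection{Proof of Propositions \ref{prop:gas} and \ref{prop:old}}

On $\bbZ$ we erase the wall marks outside a large interval $\lint-n,n\rint$ which contains the initial support. Our bounds will not depend on $n$. For fixed $t$, the islands of $g(t)$ which meet a given bounded set, as well as $O_t$, are unaffected once $n$ is large. By Fatou's lemma it is enough to treat this finite chain. On the ring we kill the chain at time $\tau_g$.

\begin{proof}[Proof of Proposition \ref{prop:gas}]
Call a finite family $\Gamma$ of nonempty islands \emph{admissible} if their supports are pairwise disjoint and non-adjacent. Let $u_t(\Gamma)$ be the probability that $t<\tau_g$ and that all members of $\Gamma$ are islands of $g(t)$. We set $u_t=0$ for families which are not admissible, and we discard empty islands from a family.

The event defining $u_t(\Gamma)$ is destroyed whenever a member of $\Gamma$ makes a jump of the one-island chain. Each transition of $g$ produces at most one new island. So the event can only be created by producing one $\gamma\in\Gamma$ while the other members are already present. Writing $\Gamma^\gamma=\Gamma\setminus\{\gamma\}$, we obtain
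\begin{equation}\label{hierarchy}
\frac{d}{dt}u_t(\Gamma)\le\sum_{\gamma\in\Gamma}\Big[\sum_{\gamma'\ne\emptyset}u_t(\Gamma^\gamma,\gamma')\rho(\gamma',\gamma)-\rho(\gamma)u_t(\Gamma)+q_0\sum_{\gamma'*\gamma''=\gamma}u_t(\Gamma^\gamma,\gamma',\gamma'')\Big].
\end{equation}
The right side is $Ku_t(\Gamma)$ for a finite matrix $K$, indexed by the admissible families, whose off-diagonal entries are nonnegative. In particular $e^{tK}$ has nonnegative entries.

Let $\bar u(\Gamma)=\prod_{\gamma\in\Gamma}f(\gamma)$, with $f$ given by Lemma \ref{lem:fixed}. In an interval or on a ring, the ways of producing $\gamma$ form a subset of those available on $\bbZ$, with the same rates, and $\rho(\gamma)$ is unchanged. Thus \eqref{stationary} gives $K\bar u\le0$. Since $u_0\le\bar u$, we get
\[
u_t\le e^{tK}u_0\le e^{tK}\bar u\le\bar u .
\]
We conclude by taking $\Gamma=\{\gamma\}$ and using the first bound in \eqref{submult}.
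\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:old}]
For $\gamma\ne\emptyset$, let $u_t(\gamma;\Gamma)$ be the probability that $O_t=\gamma$ and that the members of $\Gamma$ are other islands of $g(t)$. It satisfies \eqref{hierarchy} with one more bracket, for $\gamma$. In this bracket each decomposition $\gamma=\gamma'*\gamma''$ gives up to two terms, according to which piece was the distinguished island.

Let $\phi_t$ solve the following linear system on the nonempty islands contained in $\lint-n,n\rint$, with $\phi_0=\mathbf 1_{\{\gamma^0\}}$ and the convention $\phi_t(\emptyset)=0$:
\[
\frac{d}{dt}\phi_t(\gamma)=\sum_{\gamma'}\phi_t(\gamma')\rho(\gamma',\gamma)-\rho(\gamma)\phi_t(\gamma)+q_0\sum_{\gamma'*\gamma''=\gamma}\big(\phi_t(\gamma')f(\gamma'')+f(\gamma')\phi_t(\gamma'')\big).
\]
By \eqref{stationary}, $\phi_t(\gamma)\bar u(\Gamma)$ is a supersolution of the new hierarchy. The same comparison as above yields $\bbP(O_t=\gamma)\le\phi_t(\gamma)$.

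By \eqref{submult}, attaching $\gamma'\in\cS\cup\{\emptyset\}$ on the left of a nonempty island multiplies $M$ by at most $2bW(\gamma')$. Attaching it on the right multiplies $M$ by at most $2W(\gamma')$, because the rightmost site then moves by at least one. Hence
\[
\frac{d}{dt}\sum_\gamma\phi_t(\gamma)M(\gamma)\le\Big(-\frac8{b^2}+q_0(2b+2)(1+\|f\|)\Big)\sum_\gamma\phi_t(\gamma)M(\gamma).
\]
Since $q_0(4b+4)\le5b^{-2}$, the bracket is at most $-3b^{-2}$.
\end{proof}

\section{Lifetime on the ring and elimination of droplets}\label{sec:life}

\subsection{Proof of Theorem \ref{th:ring}}

We start with (2). By \eqref{deviation} and a union bound, the event
\[
\mathcal G_H:=\{H+\xi_x(t)>ut\text{ for all }x\in\bbZ_L\text{ and }t\ge0\}
\]
has probability at least $1-CLe^{-cH}$. On this event $\xi^\zeta\ge H+\xi$ stays positive, so it coincides with $h^\zeta$.

\medskip

For the lower bound in (1) we use $\tau\ge\tau_g$. The time $\tau_g$ occurs at rate $q_0$ when $g$ has an island of length $L-1$, and at rate zero otherwise. By Proposition \ref{prop:gas},
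\[
\bbP(\tau\le t)\le tq_0L\sum_{\gamma\in\cS:\ |\gamma|=L-1}f(\gamma)\le tq_0Lb^{1-L}\le tLb^{-L}.
\]

For the upper bound, fix an integer $H$ such that the right side of \eqref{deviation} is at most $1/2$ for $r=H$. Then $\mathcal G_H$ is the intersection of $L$ events of probability at least $1/2$. Each of them is increasing in the deposition marks and decreasing in the weak and strong evaporation marks. Events with these common monotonicities are positively correlated, by the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}. Thus $\bbP(\mathcal G_H)\ge2^{-L}$.

By (P3) with $I=\bbZ_L$, any configuration is raised above $H$ in one unit of time with probability at least $e^{-CL}$. So, from any configuration, all heights exceed $L$ after a time $1+L/u$ with probability at least $e^{-C'L}$. With probability tending to one, this happens at the end of one of the first $\lceil e^{2C'L}\rceil$ periods of that length. By the Markov property and (2), the interface then returns to the wall with probability at most $CLe^{-cL}$.\qed

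\subsection{Proof of Theorem \ref{th:droplet}}

When $g(0)$ has finite support, we call an island of $g(t)$ \emph{old} if it descends from an island of $g(0)$.

\begin{lemma}\label{lem:shield}
If $0\le\zeta\le g(0)$, then $h^\zeta(t)=h(t)$ outside the supports of the old islands of $g(t)$.
\end{lemma}

\begin{proof}
The initial zeros of $g$ which receive no wall mark in $[0,t]$ cut $\bbZ$ into finite pieces, so we may argue by induction on the marks. Consider a mark at a site $x$ outside the old islands. If $g_x=0$, then $h^\zeta_x=h_x=0$, and the effect of the mark does not depend on the neighbors. If $g_x>0$, then $x\pm1$ are also outside the old islands, and the two processes agree on $\{x-1,x,x+1\}$. In both cases they still agree at $x$ after the mark. Finally, a site leaves an old island only when $g$ vanishes there, and then both processes vanish there too.
\end{proof}

An island which meets $(-\infty,k]$ has $M\ge b^{1-k}$. Hence Proposition \ref{prop:old} gives
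\begin{equation}\label{reach}
\bbP\big(O_t\text{ meets }(-\infty,k]\big)\le b^{k-1}M(\gamma^0)e^{-3t/b^2}.
\end{equation}
A site of $O_t$ remains in the old island for one more unit of time with probability at least $e^{-1}$. We apply this at the first time at which $O_t$ meets $(-\infty,1]$ and integrate \eqref{reach} over $t$. This yields
\begin{equation}\label{ever}
\bbP\big(O_t\text{ meets }(-\infty,1]\text{ for some }t\big)\le b^2M(\gamma^0).
\end{equation}

\subsubsection*{Finite droplets}
We may assume that $\zeta$ lies below the island $\gamma^0_x=x\wedge(\ell+1-x)$, $x\in\lint1,\ell\rint$. As $a/b\le3/2$, we have $M(\gamma^0)\le\ell(3/2)^\ell$. By Lemma \ref{lem:shield}, reflection symmetry and \eqref{reach} with $k=(\ell+1)/2$,
\[
\bbP\big(h^\zeta(t)\ne h(t)\big)\le\bbP(O_t\ne\emptyset)\le2\ell(3/2)^\ell b^{(\ell-1)/2}e^{-3t/b^2}\le b^\ell e^{-3t/b^2}.
\]

\subsubsection*{Bounded initial conditions}
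Let $H,D\ge1$ be integers. We first consider $\zeta\in\Omega^+$ such that
\begin{equation}\label{hole}
\zeta_y=0\ \text{ for }|y|\le D,\qquad\zeta_y\le H+\tfrac12(|y|-D)\ \text{ for }|y|>D .
\end{equation}
For $n>D+1$, let $\gamma^+$ be the island defined by
\[
\gamma^+_y=\min\big(y-D,\ H+\lfloor(y-D)/2\rfloor,\ n-y\big),\qquad D<y<n,
\]
and let $\gamma^-$ be its mirror image. Since $\sqrt a/b<1/2$, we have $M(\gamma^+)\le m:=a^Hb^{-D}$. The truncation $\zeta^n_y=\zeta_y\wedge(n-|y|)_+$ lies below $\gamma^-+\gamma^+$.

Let $g^\pm$ be the $p=0$ processes started from $\gamma^\pm$, with old islands $O^\pm_t$. By \eqref{ever}, with probability at least $1-2b^2m$ the island $O^+_t$ stays in $[2,\infty)$ and $O^-_t$ stays in $(-\infty,-2]$ forever. On this event, Lemma \ref{lem:shield} with $p=0$ shows that $g^+=g^-$ on $\{-1,0,1\}$ at all times. Gluing them at the origin therefore gives the $p=0$ process started from $\gamma^-+\gamma^+$, whose old islands are $O^\pm_t$. By Lemma \ref{lem:shield} and \eqref{reach},
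\begin{equation}\label{holebound}
\bbP\big(h^{\zeta^n}_x(t)\ne h_x(t)\big)\le2b^2m+2b^{|x|}me^{-3t/b^2}.
\end{equation}
By (P2) we can let $n\to\infty$, so the same bound holds for $\zeta$.

Now let $p>0$ and $\zeta\le H$, and let $h^H$ be the process started from the constant $H$. Then $h^H(1)$ satisfies \eqref{hole} with positive probability. Indeed, it is enough that the second event of (P3) occurs for $I=\lint-D-H,D+H\rint$, and that each $y\notin I$ receives at most $(|y|-D)/2$ marks. By ergodicity, almost surely some translate of $h^H(1)$ satisfies \eqref{hole}.

After time $1$, both $h^\zeta$ and $h$ lie between $h^H$ and the process restarted from zero at time $1$. We apply \eqref{holebound} conditionally on $h^H(1)$ and use Fatou's lemma, to get
\[
\limsup_{t\to\infty}\bbP\big(h^\zeta_x(t)\ne h_x(t)\big)\le2a^Hb^{2-D}.
\]
Since $D$ is arbitrary, the proof is complete.\qed

\section{Absence of pinning at \texorpdfstring{$q=1$}{q=1}}\label{sec:qone}

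\subsection{The strategy}

We now prove Theorem \ref{th:pinning}(2) by showing that a large droplet grows forever. Its top rises by Proposition \ref{prop:drift}, and the new point is to show that its feet move outwards.

We have $q=1$, and by (P1) we may assume that $p\in[1/2,1)$, so that $z=(1+p)/2\ge3/4$. Let $w$ satisfy \eqref{defz} with $w_0=q_0^2/16$. Then $w_-\le w_0/7$ and $s:=w_+-w_-\in[1/2,1)$. We fix an even concave $C^2$ function $\psi$ such that $\psi(y)=s(2-|y|)$ for $|y|\ge1$, and we set $\psi_N(x):=N\psi(x/N)$.

\begin{proposition}\label{prop:growth}
There are $\gep,\delta>0$ such that, for $N$ large and every $\zeta\in\Omega^+$ with $\zeta\ge\psi_N$,
\[
\bbP\big(h^\zeta(\gep N)\ge\psi_{(1+\delta)N}\big)\ge1-N^{-1/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:pinning}(2) from Proposition \ref{prop:growth}]
By (P3) and ergodicity, $h(1)$ almost surely dominates some translate of $\psi_N$. We apply the proposition successively at the scales $N_j=(1+\delta)^jN$. With probability at least $1-CN^{-1/2}$, for every $j$ the interface dominates the same translate of $\psi_{N_j}$ at time $t_j=1+\gep\sum_{i<j}N_i$. On this event $h_0(t_j)\to\infty$. As $N$ is arbitrary and the law of $h_0(t)$ increases with $t$, the result follows.
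\end{proof}

\subsection{The motion of a foot}

We define a probability measure $\mu$ on $\Omega^+$. Choose the \emph{foot} $k\in\bbZ$ with probability proportional to $2^{-|k|}$. Set $\zeta_x=0$ for $x<k$ and $\zeta_k=1$, and continue to the right with independent increments of law $w$. Then $\mu$ has, with respect to this law, a density proportional to
\[
\theta^{Z(\zeta)}\mathbf 1_{\{\zeta\ge0\}},\qquad\text{where }\theta:=2/q_0\text{ and }Z(\zeta):=\#\{x>k:\ \zeta_x=0\}.
\]
A walk at zero returns to zero without becoming negative with probability $w_0+w_-$, and $\theta^2(w_0+w_-)<1$. So the density is square integrable. By the Cauchy--Schwarz and Hoeffding inequalities,
\begin{equation}\label{typical}
\mu\Big(|k|\le N^{3/4}\text{ and }\max_{|x|\le5N}|\zeta_x-(sx)_+|\le N^{3/4}\Big)\ge1-\frac CN .
\end{equation}
Let $S$ be the shift by two sites to the left, $(S\zeta)_x=\zeta_{x+2}$.

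\begin{lemma}\label{lem:foot}
There is $c_1\in(0,1]$ such that, if $\zeta$ has law $\mu$, then $h^\zeta(t)$ stochastically dominates $S^{\Pi}\zeta$, where $\Pi$ is an independent Poisson variable of mean $c_1t$.
\end{lemma}

\begin{proof}
Let $P_t$ and $\cL$ be the semigroup and the generator of the process with a wall. Let $\Phi=P_tF$, with $F$ bounded, local and increasing. When a deposition at $x$ is possible in $\zeta$, we write $\zeta^x$ for its result and set $\omega_x(\zeta)=\Phi(\zeta^x)-\Phi(\zeta)\ge0$. Otherwise we set $\omega_x(\zeta)=0$. By (P2), $\Phi$ is a uniform limit of local functions and $\sum_x\|\omega_x\|_\infty<\infty$. A deposition is called \emph{good} if it takes place at height zero or on one of the patterns $00$ and $\mi\pl$. We set
\[
\mathcal D:=\sum_x\mu\big(\omega_x\mathbf 1_{\{\text{the deposition at $x$ is good}\}}\big).
\]

\emph{Step 1: $\mu(\cL\Phi)\ge c\mathcal D$.} Let $\lambda_x(\zeta)$ be the ratio of the $\mu$-weights of $\zeta^x$ and $\zeta$. Pairing each deposition with its reverse gives $\mu(\cL\Phi)=\sum_x\mu(j_x\omega_x)$, where $j_x$ is the deposition rate minus $\lambda_x$ times the reverse rate. There are three cases.
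\begin{itemize}
\item If $\zeta_x\ge1$, then $j_x$ vanishes on the patterns $0\pl$ and $\mi0$. It equals $1-z>0$ on $00$, and $1-p/z>0$ on $\mi\pl$.
\item If $\zeta_x=0$ and $x>k$, then $\lambda_x\le(z\theta)^{-1}\le2q_0/3$.
\item If $x=k-i$ with $i\ge1$, then the foot moves to $x$. This adds $i-1$ to $Z$, and adds $i$ increments of total weight at most $w_0^i$. Thus $\lambda_x\le2w_0(2\theta w_0)^{i-1}\le q_0/8$.
\end{itemize}
In the last two cases $j_x\ge q_0-\lambda_x\ge q_0/3$. So $j_x$ is always nonnegative, and it is bounded away from zero for good depositions.

\smallskip
\emph{Step 2: $\mu(\Phi\circ S)-\mu(\Phi)\le C\mathcal D$.} For $n\ge k$, let $\zeta^{(n)}$ be obtained by inserting two flat steps at $n$ and pushing the left part aside:
\[
\zeta^{(n)}_x=\begin{cases}\zeta_{x+2}&\text{if }x\le n-2,\\ \zeta_n&\text{if }x=n-1,\\ \zeta_x&\text{if }x\ge n.\end{cases}
\]
One goes from $\zeta$ to $\zeta^{(k)}$ by two good depositions, at $k-1$ and then at $k-2$. If $\zeta_{n+1}\le\zeta_n$, then $\zeta^{(n+1)}\le\zeta^{(n)}$. Otherwise one goes from $\zeta^{(n)}$ to $\zeta^{(n+1)}$ by the two good depositions $00\pl\to\pl\mi\pl\to\pl00$, at $n-1$ and then at $n$. Since $\zeta^{(n)}\to S\zeta$ as $n\to\infty$, the difference $\Phi(S\zeta)-\Phi(\zeta)$ is at most the sum of the $\omega_x$ over these four types of depositions.

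Fix a site $x$ and one of the four types. The map sending $\zeta$ to the configuration on which this deposition acts is injective, and it changes finitely many heights. It moves the foot by at most two and does not decrease $Z$. It adds to the increments either nothing or one of the words $0$, $00$, $\pl\mi$. It thus multiplies the $\mu$-weight by at least $zw_0^2/4$. Summing over $x$ and over the types gives the claim with $C=16/(zw_0^2)$.

\smallskip
\emph{Step 3.} We have shown that $\mu(\cL\Phi)\ge c_1(\mu(\Phi\circ S)-\mu(\Phi))$ for some $c_1\in(0,1]$ which does not depend on $F$ or $t$. The same holds for each $\Phi\circ S^n$, since $P_t$ commutes with $S$. Let $(\Pi_r)_{r\ge0}$ be a Poisson process of rate $c_1$. Then $r\mapsto\bbE[\mu((P_{t-r}F)\circ S^{\Pi_r})]$ has a nonpositive derivative on $[0,t]$. Comparing its values at $0$ and at $t$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}

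Let $T=\gep N$, with $\gep\le1/20$ to be chosen. Outside an event of probability $O(e^{-cN})$, every site of $[-4N,4N]$ receives at most $4T$ marks up to time $T$, and its interval $J$ from (P2) stays within distance $4T$ of it. We assume that this is the case.

\subsubsection*{The flanks}
Let $\zeta'$ be a sample of $\mu$ translated by $\lfloor-2N+N^{4/5}\rfloor$, independent of the marks. Recall that $\psi_N(x)=s(x+2N)$ for $x\le-N$. By \eqref{typical}, with probability $1-O(1/N)$ we have $\zeta'\le\zeta$ on $[-4N,-N]$. In that case $h^{\zeta'}(T)\le h^\zeta(T)$ on $[-3N,-5N/4]$.

In Lemma \ref{lem:foot} we have $c_1T\le2\Pi\le N$ outside an event of exponentially small probability. Using \eqref{typical} again, and then symmetry, we find that with probability $1-O(1/N)$
\begin{equation}\label{flank}
h^\zeta_x(T)\ge\psi_N(x)+\tfrac12sc_1T\qquad\text{for all }|x|\ge5N/4 .
\end{equation}
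For $|x|>3N$ this holds because the right side is negative.

\subsubsection*{The top}
On $[-3N/2,3N/2]$ we have $\zeta\ge N/4>4T$, so no height vanishes there up to time $T$. Hence $h^\zeta_x(T)=\xi^\zeta_x(T)$ for $|x|\le5N/4$. For such an $x$, let $\sigma=\psi'(x/N)\in[-s,s]$. Then
\[
\zeta_y\ge\psi_N(x)+\lfloor\sigma(y-x)\rfloor-8\|\psi''\|_\infty\gep T\qquad\text{for }|y-x|\le4T .
\]
For every slope in $[0,s]$ there is a vector satisfying \eqref{defz}, and the entries of these vectors are bounded away from zero. We use \eqref{lowerdrift} with $q=1$, the variance bound of Proposition \ref{prop:conc}, and reflection symmetry. They give $c_2>0$, independent of $\sigma$ and $\gep$, such that the free process started from $(\lfloor\sigma y\rfloor)_{y\in\bbZ}$ exceeds $c_2T$ at the origin at time $T$ with probability at least $1-C(\log T)^2/T$.

We now choose $\gep$ so that $8\|\psi''\|_\infty\gep\le c_2/2$. By \eqref{contract}, each $x$ with $|x|\le5N/4$ satisfies $h^\zeta_x(T)\ge\psi_N(x)+c_2T/2$ with probability $1-O((\log N)^2/N)$. We apply this on a grid of mesh $\lfloor c_2T/8\rfloor$, which has a bounded number of points. As $h^\zeta(T)-\psi_N$ is $2$-Lipschitz, with probability $1-O((\log N)^2/N)$
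\begin{equation}\label{top}
h^\zeta_x(T)\ge\psi_N(x)+\tfrac14c_2T\qquad\text{for all }|x|\le5N/4 .
\end{equation}

By concavity $\psi(y)-y\psi'(y)\le2s$, and thus $\psi_{(1+\delta)N}\le\psi_N+2\delta N$. The proposition follows from \eqref{flank} and \eqref{top} for $\delta$ small.\qed

\appendix

\section{Proof of Proposition \ref{prop:conc}}\label{app}

\subsubsection*{The variance}
Cut $[0,T]$ into $\lceil T\rceil$ time slabs of length at most one. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, the variance is at most the sum over the slabs of the mean square change of $\xi^\zeta_0(T)$ when the marks of that slab are resampled.

At the end of the slab, the two versions of the interface differ at $x$ by at most the total number $N_x$ of marks at $x$ in the two versions of the slab. By \eqref{contract}, the change of $\xi^\zeta_0(T)$ is at most $\max_{x\in J}N_x$, where $J$ is determined by the later marks and $\bbE|J|\le1+6T$. The $N_x$ are Poisson variables of mean at most $4$, independent of $J$. Hence $\bbE[\max_{x\in J}N_x^2]\le C(\log T)^2$, which gives the bound.

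\subsubsection*{The velocity}
Set $\bar v=\limsup_{T\to\infty}\bbE[\xi_0(T)]/T$ and fix $\gep>0$. For a given $T$, let $N$ be the number of marks at the origin in $[0,T]$. Let $X=\xi_0(T)$ if the interval $J$ associated with the origin at time $T$ is contained in $[-4T,4T]$, and $X=-N$ otherwise. Then $|X|\le N$, and $X$ has the same law on $\bbZ$ and on every ring with $L\ge8T+3$. By \eqref{contract},
\[
\xi_0((n+1)T)\ge\min_{|y|\le4T}\xi_y(nT)+X_n ,
\]
where $X_n$ has the law of $X$ and is independent of $\xi(nT)$. The heights are $1$-Lipschitz. At the cost of an error $\gep T$, we may therefore restrict the minimum to a fixed set of at most $m$ sites, where $m$ depends only on $\gep$. Choose $\theta>0$ such that $m\le e^{\theta\gep}$.

By the variance bound, $X/T\to\bar v$ in probability along a sequence of values of $T$. Moreover $e^{-\theta X/T}$ remains bounded in $L^2$, because $|X|\le N$. We can thus fix $T$ such that
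\begin{equation}\label{criterion}
\bbE[e^{-\theta X/T}]<e^{-\theta(\bar v-\gep)}.
\end{equation}
By translation invariance and induction on $n$, on $\bbZ$ and on all large rings,
\begin{equation}\label{expmoment}
\bbE[e^{-\theta\xi_0(nT)/T}]\le\big(me^{\theta\gep}\,\bbE[e^{-\theta X/T}]\big)^n\le e^{-\theta(\bar v-3\gep)n}.
\end{equation}

The map $t\mapsto\bbE[\xi_0(t)]$ is Lipschitz, so Jensen's inequality gives $\liminf_{t}\bbE[\xi_0(t)]/t\ge\bar v-3\gep$. Hence the limit $v=\bar v$ exists. The left side of \eqref{criterion} involves only the marks in a bounded region, and it is continuous in $q$. So \eqref{expmoment} persists for nearby values of $q$, with the same $\bar v$. This proves lower semicontinuity.

Finally, let $u<v$ and take $\gep<(v-u)/3$. During $[nT,(n+1)T]$ the height $\xi_0$ decreases by at most a copy of $N$ which is independent of $\xi(nT)$. By \eqref{expmoment} and Markov's inequality, the probability that $\xi_0(t)\le ut-r$ at some time in this interval is at most $Ce^{-\theta r/T}e^{-\theta(v-3\gep-u)n}$. Summing over $n$ gives \eqref{deviation}.\qed

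\end{document}
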